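\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\wcol}{wcol}

\title{\MakeUppercase{Linear and centred chromatic numbers of minor-free graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring is \emph{$p$-centred} if every connected subgraph with at most $p$ colours uses some colour exactly once, and it is \emph{$p$-linear} if this holds for every path. D\k{e}bski et al.\ show that $K_t$-minor-free graphs can require $\Omega(p^{t-2})$ colours for either kind of colouring, and Hodor et al.\ show that $O(p^{t-1})$ colours suffice. We determine the exponent for every $t\ge 7$: each $K_t$-minor-free graph has a $p$-centred colouring with $O(p^{t-2}\log p)$ colours. The same method shows that, for every $t\ge 3$, the weak $r$-colouring number of a $K_t$-minor-free graph is $O(r^{t-2})$. This is tight and improves the $O(r^{t-1})$ bound of van den Heuvel et al. Thus, on $K_t$-minor-free graphs, linear colourings save at most a logarithmic factor over centred colourings in the worst case. In contrast, we construct a class that has $p$-linear colourings with $O(p)$ colours but whose $p$-centred colourings require $2^{\Omega(p)}$ colours.
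\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with a vertex colouring. A \defin{centre} of a subgraph of $G$ is a vertex whose colour occurs nowhere else in that subgraph. The colouring is \defin{$p$-centred} if each connected subgraph that receives at most $p$ colours has a centre. It is \defin{$p$-linear} if each path, induced or not, that receives at most $p$ colours has a centre. We write $\cen_p(G)$ and $\lin_p(G)$ for the least number of colours in such colourings, so $\lin_p(G)\le\cen_p(G)$.

A class has bounded expansion exactly when $\cen_p$ is bounded on it for every $p$ \cite{sparsity}, and the growth of this bound governs the running time of many algorithms. Kun, O'Brien, Pilipczuk and Sullivan \cite{kun} proposed $p$-linear colourings as a substitute that might need fewer colours. Most comparisons of the two notions concern $p=\infty$, where $\cen_\infty$ is treedepth. Kun et al.\ proved that $\cen_\infty$ is bounded by a polynomial in $\lin_\infty$. Bose, Dujmovi\'c, Houdrouge, Javarsineh and Morin \cite{bose} lowered the exponent to $10+o(1)$, and Hodor and Micek \cite{hm} showed that it cannot be less than $2$.

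For finite $p$, the basic test case is the class of $K_t$-minor-free graphs. Pilipczuk and Siebertz \cite{ps} gave the first polynomial bound, with an unspecified exponent. The lower bound below is due to D\k{e}bski, Felsner, Micek and Schr\"oder and comes from graphs of treewidth $t-2$. The upper bound is due to Hodor, La, Micek and Rambaud.

\begin{thm}[\cite{debski,hlmr}]\label{known}
For each fixed $t\ge 3$, the maxima of $\lin_p$ and of $\cen_p$ over all $K_t$-minor-free graphs are in $\Omega(p^{t-2})$ and in $O(p^{t-1})$.
\end{thm}

To explain where the gap comes from, we give a rough summary of the upper bound:
\begin{enumerate}
\item The problem is generalized to that of colouring a set that meets every member of a family $\F$ of connected subgraphs. Only minors whose branch sets contain members of $\F$ are excluded. An induction then enlarges the excluded minor, and each step costs a factor of $p$.
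\item These hitting sets are assembled from separators supplied by the Graph Minor Structure Theorem. A separator has few vertices in each layer of some layering, but it can be arbitrarily large.
\item To control the separators, every colour records a layer number modulo $p+1$. This is the surplus factor in Theorem~\ref{known}.
\end{enumerate}
Our main result replaces the surplus factor with $\log p$.

\begin{thm}\label{main}
For each fixed $t\ge 7$, every $K_t$-minor-free graph $G$ has $\cen_p(G)\in O(p^{t-2}\log p)$.
\end{thm}

The same gap has been open for weak colouring numbers. Given a linear order of $V(G)$, a vertex $u$ is \defin{weakly $r$-reachable} from $v$ if $u$ is the earliest vertex of some $uv$-path of length at most $r$. The number $\wcol_r(G)$ is the least $w$ such that, in some order, at most $w$ vertices are weakly $r$-reachable from each vertex. For $K_t$-minor-free graphs, Grohe et al.\ \cite{grohe} give the lower bound $\binom{r+t-2}{t-2}$ and van den Heuvel et al.\ \cite{vdh} give the upper bound $O(r^{t-1})$. Here we close the gap completely.

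\begin{thm}\label{wcol}
For each fixed $t\ge 3$, every $K_t$-minor-free graph $G$ has $\wcol_r(G)\in O(r^{t-2})$.
\end{thm}

By Theorems~\ref{known} and~\ref{main}, linear and centred colourings have the same exponent on $K_t$-minor-free graphs. On general classes of bounded expansion, the saving that Kun et al.\ hoped for does occur, and it can be exponential.

\begin{thm}\label{separation}
There is a class of graphs on which the maximum of $\lin_p$ is $O(p)$ and the maximum of $\cen_p$ is $2^{\Omega(p)}$. On any class, $\lin_p\in O(p)$ implies $\cen_p\in 2^{O(p)}$.
\end{thm}

We do not know whether the logarithm in Theorem~\ref{main} is needed. For $t\le 4$ it is not, since these graphs have treewidth at most $t-2$ \cite{ps}. Our proof of Theorem~\ref{main} does not cover $t\in\{5,6\}$, and it gives nothing new for planar graphs.

\section{Preliminaries}

We identify a set of vertices with the subgraph it induces, so we may speak of connected sets, which are non-empty, and of the components of a set. We write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. A \defin{layering} is an integer-valued function on the vertices that differs by at most $1$ across each edge. Its fibres are \defin{layers}.

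A \defin{$K_s$-model} consists of $s$ disjoint, pairwise adjacent, connected \defin{branch sets}. Following \cite{hlmr}, for a family $\F$ of connected sets, a model is \defin{$\F$-rich} if each branch set contains a member of $\F$. The next lemma is a form of the known characterization of rooted triangles \cite{wl}.

\begin{lem}\label{rooted}
Let $F_1,F_2,F_3$ be disjoint connected sets in a $2$-connected graph, none of which separates the other two. Then they lie in distinct branch sets of a $K_3$-model.
\end{lem}

\begin{proof}
Contract each $F_i$ to a vertex $f_i$. No vertex of the resulting graph separates two of the $f_i$, so all three lie in one block. Take a cycle through $f_1$ and $f_2$. If it contains $f_3$ we are done. Otherwise take two paths from $f_3$ to the cycle that share only $f_3$. Split the cycle into two arcs, each containing one of $f_1,f_2$ and the end of one path.
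\end{proof}

In a tree decomposition, the nodes whose bags meet a given connected set form a subtree. Subtrees have the \defin{Helly property}: if they pairwise intersect, then they share a node. The intersection of two adjacent bags is an \defin{adhesion set}. The \defin{torso} of a node is the graph induced by its bag, with the adhesion sets of its incident edges made into cliques. A tree decomposition is \defin{natural} if, for each edge of the tree, the union of the bags on either side of that edge is connected.

\begin{lem}[\cite{fn}; see also \cite{gridrev}]\label{natural}
For any tree decomposition of a connected graph, there is a natural tree decomposition each of whose bags is contained in one of the original bags.
\end{lem}

\begin{obs}\label{side}
Let $(X_n:n\in V(S))$ be a natural tree decomposition and let $L$ be a connected set disjoint from $X_n$. Then the nodes whose bags meet $L$ lie in one component $S'$ of $S-n$. The union of the bags outside $S'$ is connected, contains $X_n$, and is disjoint from $L$.
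\end{obs}

We use the Graph Minor Structure Theorem in the following form, which is derived in Appendix~\ref{app}. Properties (i) and (ii) go back to \cite{dmw}. The point of (iii) is that its exponent does not depend on $t$.

\begin{lem}\label{structure}
For every $t$ there is an integer $c$ such that every $K_t$-minor-free graph has a tree decomposition $(W_x:x\in V(T))$, with $T$ rooted, and sets $A_x\subseteq W_x$ satisfying the following. Let $\Gamma_x$ be the torso of $x$ with $A_x$ removed.
\begin{compactenum}[(i)]
\item $|A_x|\le c$, and $W_x\cap W_y\subseteq A_x$ if $y$ is the parent of $x$.
\item $\Gamma_x$ has a layering $\lambda_x$ and a tree decomposition in which each bag has at most $c$ vertices in each layer.
\item For every $p$, $\Gamma_x$ has a $p$-centred colouring $\gamma_x:V(\Gamma_x)\to\{1,\ldots,cp^4\}$ such that $\gamma_x(u)=\gamma_x(v)$ implies $\lambda_x(u)\equiv\lambda_x(v)\pmod{p+1}$.
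\end{compactenum}
\end{lem}

\section{The Centred Chromatic Number of $K_t$-Minor-Free Graphs}

Throughout this section we fix $t$, an integer $p\ge 2$, a $K_t$-minor-free graph $G$, and the objects given by Lemma~\ref{structure}. Implicit constants depend only on $t$. Note that $|W_x\cap W_y|\le c$ for distinct nodes $x$ and $y$.

A set $X$ is \defin{narrow at $x$} if $X\subseteq W_x$ and $X\setminus A_x$ has at most $c$ vertices in each layer of $\lambda_x$. It is \defin{narrow} if it is narrow at some node. Adding $A_x$ to each bag in (ii) gives a tree decomposition of the torso of $x$. These decompositions can be joined along the adhesion sets, which are cliques in the torsos, to give a tree decomposition of $G$ with narrow bags. By Lemma~\ref{natural}, every connected set therefore has a natural tree decomposition with narrow bags. We call this a \defin{good decomposition}.

\subsection{Proof Outline}

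The induction on rich models and the use of natural decompositions follow \cite{hlmr}. The saving comes from steps 1 and 3 below.
\begin{compactenum}
\item Suppose that there is no $\F$-rich triangle. Then $\F$ can branch only at cut vertices, and inside a block it is arranged along a path. The cut vertices cost $O(p)$ and the paths cost $O(p\log p)$. These two costs are added, where one would expect them to be multiplied (Section~\ref{triangle_sec}).
\item Passing from $K_{s-1}$ to $K_s$ multiplies the cost by $O(p)$ (Section~\ref{clique_sec}). We stop at $K_{t-1}$, with cost $w\in O(p^{t-3}\log p)$.
\item We split $G$ into a tree of parts, each of cost $w$, so that layer numbers only need to be compared within a part. A part uses $O(pw)$ colours, because it records layer numbers, but a descendant has to avoid only $O(w)$ of these. Only $p$ ancestors matter, so $O(pw)$ colours suffice in total (Section~\ref{wrap_sec}). A similar distinction between colours used and colours forbidden appears in the outerplanar colouring of \cite{debski}.
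\end{compactenum}
Sections~\ref{guard_sec} and~\ref{chain_sec} define cost and establish its basic properties.

\subsection{Guards}\label{guard_sec}

A colouring of $G$ is \defin{layered} if, for every $x$, any two vertices $u,v\in W_x\setminus A_x$ that have the same colour and lie in the same component of $G-A_x$ satisfy $\lambda_x(u)\equiv\lambda_x(v)\pmod{p+1}$.

Extend $\lambda_x$ to $G-A_x$ as follows. On each component $L$ of $G-W_x$, let $\lambda_x$ take the value it has at some fixed vertex of $N(L)\setminus A_x$, or $0$ if there is no such vertex.

\begin{obs}\label{layers}
Let $Q$ be a connected set that avoids $A_x$ and receives at most $p$ colours in a layered colouring. Then $|\lambda_x(u)-\lambda_x(v)|\le p$ for all $u\in Q\cap W_x$ and $v\in Q$.
\end{obs}

\begin{proof}
For each component $L$ of $G-W_x$, the set $N(L)\setminus A_x$ is a clique of $\Gamma_x$. Hence $Q\cap W_x$ is connected in $\Gamma_x$ and occupies consecutive layers. There are at most $p$ of these, since $p+1$ of them would give $p+1$ colours. If $v$ lies in such a component $L$, then $Q$ meets $N(L)\setminus A_x$, so $\lambda_x(v)$ is within $1$ of one of these layers.
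\end{proof}

Let $\Phi$ be a set of layered colourings of $G$. Except in the proof of Theorem~\ref{wcol}, it is the set of all of them.

Let $Z\subseteq C\subseteq V(G)$, and consider a linear order of $Z$ together with a set $R(v)\subseteq Z$ for each $v\in C$. A colouring $\varphi$ \defin{respects} $R$ if $\varphi(u)\ne\varphi(v)$ whenever $v\in Z$ and $u\in R(v)\setminus\{v\}$. The order and the sets form a \defin{guard} for $Z$ in $C$ if the following holds for each $\varphi\in\Phi$ that respects $R$:
\begin{quote}
If a connected set $Q\subseteq C$ meets $Z$ and receives at most $p$ colours, then the first vertex of $Q\cap Z$ belongs to $R(v)$ for every $v\in Q$.
\end{quote}
The guard has \defin{cost} $w$ if $|R(v)|\le w$ for $v\in C\setminus Z$ and $|R(v)|\le w+15cp^2$ for $v\in Z$. We then say that $Z$ can be \defin{deleted from $C$ at cost $w$}. Any set $Z$ can be deleted at cost $|Z|$.

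Costs of successive deletions add. Suppose that $Z$ is deleted from $C$ at cost $w$, and then a set $Z_L$ is deleted at cost $w'$ from each component $L$ of $C\setminus Z$. Put $Z$ first in the order and take unions of the sets $R(v)$. This is a guard for $Z\cup\bigcup_L Z_L$. Its cost is $w+w'$, since a vertex is deleted only once and so pays $15cp^2$ only once.

The next lemma allows arbitrarily many successive deletions.

\begin{lem}\label{nesting}
Let a family of connected sets, called regions, be arranged in a finite rooted tree with root $C$. Suppose that each region $D$ has a set $Z_D$ that can be deleted from $D$ at cost $w$. Suppose also that each child $D'$ of $D$ is a component of $D\setminus Z_D$ with $N(D')\cap C\subseteq Z_D$. Then $Z:=\bigcup_D Z_D$ can be deleted from $C$ at cost $(p+1)w$.
\end{lem}

\begin{proof}
Let $R_D$ be the guard for $Z_D$. Order $Z$ by the depth of the regions, keeping the order within each $Z_D$. Let $R(v)$ be the union of $R_D(v)$ over the (at most) $p+1$ deepest regions $D$ containing $v$. If $v\in Z_D$, then $D$ is the deepest region containing $v$. So a colouring $\varphi\in\Phi$ that respects $R$ respects every $R_D$.

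Let $Q\subseteq C$ be connected, meet $Z$, and receive at most $p$ colours. Let $D_0$ be the deepest region containing $Q$. Then $Q$ meets $Z_{D_0}$, and the first vertex of $Q\cap Z$ belongs to $R_{D_0}(v)$ for all $v\in Q$. It remains to show that no $v\in Q$ lies in a region $p+1$ levels below $D_0$.

Suppose that $v\in D_{p+1}\subseteq\cdots\subseteq D_0$, where each region is a child of the next. Let $Q_i$ be the component of $Q\cap D_i$ containing $v$. For $0\le i\le p$, the set $Q_{i+1}$ has a neighbour in $Q$, and this neighbour lies in $Q_i\cap Z_{D_i}$. Let $u_i$ be the first vertex of $Q_i\cap Z_{D_i}$. For $i<j\le p$ we have $u_j\in Q_i$, so $u_i\in R_{D_i}(u_j)\subseteq R(u_j)$. Thus $u_0,\ldots,u_p$ have distinct colours, a contradiction.
\end{proof}

\subsection{Deleting a Chain}\label{chain_sec}

A sequence $X_1,\ldots,X_n$ of subsets of $C$ is a \defin{chain} in $C$ if, for each connected $Q\subseteq C$, the indices $j$ with $Q\cap X_j\ne\emptyset$ are consecutive. Subsequences of a chain are chains, and so are its restrictions to subsets of $C$.

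\begin{obs}\label{adjacent}
Suppose that each vertex lies in at most $h$ sets of a chain in $C$, and that $L\subseteq C$ is connected and avoids the chain. Then the indices of the sets that meet $N(L)$ differ by less than $2h$.
\end{obs}

Indeed, $L$ together with any two of its neighbours is connected and meets at most $2h$ sets.

When $h\le 2$, we give each $v\in C$ a \defin{position} $j(v)$. If $v$ lies in a set of the chain, then $j(v)$ is the index of such a set. Otherwise it is the index of a set adjacent to the component of $C\setminus\bigcup_j X_j$ containing $v$, and is arbitrary if there is none. By Observation~\ref{adjacent},
\begin{equation}\label{position}
\text{a connected set that contains $v$ and meets the chain meets some $X_j$ with $|j-j(v)|\le 3$.}
\end{equation}

\begin{lem}\label{small_chain}
The union of a chain in $C$ whose sets have size at most $c$ can be deleted from $C$ at cost $O(p)$.
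\end{lem}

\begin{proof}
First suppose that the sets are pairwise disjoint. Use any order, and let $R(v)$ be the union of the $X_j$ with $|j-j(v)|\le p+2$. In a colouring that respects $R$, representatives of $p+1$ consecutive sets have distinct colours. So a connected set with at most $p$ colours meets at most $p$ sets, and \eqref{position} shows that $R$ is a guard.

In general, delete a maximal subsequence of pairwise disjoint non-empty sets. Every non-empty set loses a vertex, so $c$ rounds delete the whole chain.
\end{proof}

\begin{lem}\label{narrow_chain}
Let $X_1,\ldots,X_n$ be a chain in $C$ whose sets are all narrow at the same node $x$, with each vertex in at most two sets. Then $Z:=(A_x\cap C)\cup\bigcup_j X_j$ can be deleted from $C$ at cost $O(p\log p)$. If $n=1$, then the cost is $O(p)$.
\end{lem}

\begin{proof}
Let $m:=\lceil\log_2 2p\rceil$. The \defin{rank} of $X_j$ is the largest $i\le m$ such that $2^i$ divides $j$. Put $A_x\cap C$ first, and order the rest of $Z$ by the largest rank of a set containing the vertex, with larger ranks first.

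For $v\in Z\setminus A_x$, let $J(v)$ consist of the indices within $2p+1$ of $j(v)$. For $v\in C\setminus Z$, let $J(v)$ consist, for each $i\in\{0,\ldots,m\}$, of the indices that are divisible by $2^i$ and are within $2^i+3$ of $j(v)$. In both cases let
\[
R(v):=(A_x\cap C)\cup\bigcup_{j\in J(v)}\{u\in X_j\setminus A_x:|\lambda_x(u)-\lambda_x(v)|\le p\}.
\]
For $v\in A_x\cap C$, let $R(v):=A_x\cap C$. If $v\in Z$, then $|R(v)|\le c+(4p+3)c(2p+1)\le 15cp^2$. Otherwise $|J(v)|\le\min\{n,9(m+1)\}$. This gives the stated costs.

Let $\varphi\in\Phi$ respect $R$, and let $Q\subseteq C$ be connected, meet $Z$, and receive at most $p$ colours. If $Q$ meets $A_x$ we are done, so assume that it does not. By Observation~\ref{layers}, the condition on $\lambda_x$ in the definition of $R(v)$ holds for all $v\in Q$ and $u\in Q\cap Z$.

If $Q$ met $2p+1$ consecutive sets, then one vertex from every second set would give $p+1$ distinct vertices with distinct colours. So $Q$ meets at most $2p$ sets. The first vertex $u$ of $Q\cap Z$ lies in a set $X_j$ whose rank $i$ is largest among these. Every index met by $Q$ is within $2^i$ of $j$. For $i=m$ this follows from $2p\le 2^m$, and for $i<m$ it follows because $j\pm 2^i$ is divisible by $2^{i+1}$. By \eqref{position}, $j\in J(v)$ for each $v\in Q\setminus Z$. For $v\in Q\cap Z$ we have $|j-j(v)|<2p$, so again $j\in J(v)$. Hence $u\in R(v)$ for all $v\in Q$.
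\end{proof}

To \defin{delete a bag} $X$ of a good decomposition from a set $L$ means to apply Lemma~\ref{narrow_chain} to the single set $X\cap L$. This costs $O(p)$. It deletes a narrow set consisting of $X\cap L$ and at most $c$ further vertices.

\subsection{Excluding a Rich Triangle}\label{triangle_sec}

For connected sets $L\subseteq C$, we say that $L$ has \defin{complexity} at most $a$ in $C$ if
\begin{compactenum}[(C1)]
\item $C\setminus L$ has at most $a$ components; and
\item $N(L)\cap C$ is covered by at most $a$ narrow sets.
\end{compactenum}
Both quantities are subadditive over nested sets $L'\subseteq L\subseteq C$. Also, each component of $C\setminus L$ meets $N(L)$.

\begin{lem}\label{triangle}
Let $C$ be a connected set and let $\F$ be a family of connected subsets of $C$ such that $C$ contains no $\F$-rich $K_3$-model. Then some set $Z$ that meets every member of $\F$ can be deleted from $C$ at cost $O(p\log p)$, so that each component of $C\setminus Z$ has complexity $O(1)$ in $C$.
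\end{lem}

\begin{proof}
We first delete cut vertices. Fix $\rho\in C$. For a block $B$ of $C$, let $\rho_B$ be its vertex closest to $\rho$. For $v\in V(B)$, let $C_{B,v}$ be the component containing $v$ after the edges of $B$ are removed from $C$. Call $v$ \defin{full} in $B$ if $C_{B,v}$ contains a member of $\F$. A $K_3$-model in $B$ extends to one in $C$ by replacing each vertex $v$ with $C_{B,v}$. So, by Lemma~\ref{rooted}, each block has at most two full vertices.

Let $C_B:=\bigcup_{v\in V(B)\setminus\{\rho_B\}}C_{B,v}$. We apply Lemma~\ref{nesting}. From the root region $C$ we delete $\rho$, and from a region $C_B$ we delete the full vertices of $B$ other than $\rho_B$. The children of a region are the sets $C_{B'}$ for which $\rho_{B'}$ has just been deleted. The total cost is $O(p)$.

Let $L$ be a remaining component. For some block $B$, it is a union of sets $C_{B,v}$ with $v$ not full, and it has at most three neighbours in $C$. If $L$ contains no member of $\F$, we leave it alone. Otherwise $B$ is $2$-connected, and each member of $\F$ in $L$ meets $B$ in a connected set, which we call a \defin{trace}. It suffices to meet every trace.

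Take a good decomposition $(X_n:n\in V(S))$ of $B$. For a trace $F$, let $S_F$ be the subtree of nodes whose bags meet $F$. By naturality, the bags in any one component of $S-S_F$ have a connected union, and this union avoids $F$. Together with Lemma~\ref{rooted} and the absence of rich triangles, this gives:
\begin{quote}
$(*)$ Among any three traces with pairwise disjoint subtrees, one trace $F$ separates the other two in $B$, and $S_F$ separates their subtrees in $S$.
\end{quote}

Let $S'$ be a minimal subtree of $S$ that meets every $S_F$. By the Helly property, two subtrees $S_F$ that are disjoint on $S'$ are disjoint. For each leaf of $S'$, some $S_F$ meets $S'$ only in that leaf. Three leaves would therefore contradict $(*)$, so $S'$ is a path. We number its nodes consecutively.

Each $S_F$ meets $S'$ in an interval. Repeatedly choose the smallest right endpoint of an interval and discard the intervals that contain it. This gives nodes $n_1<\cdots<n_q$ whose bags together meet every trace. It also gives traces $F_1,\ldots,F_q$ with pairwise disjoint intervals, where the interval of $F_j$ ends at $n_j$.

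For $1<j<q$, $(*)$ shows that $F_j$ separates $F_{j-1}$ from $F_{j+1}$. The component of $S-S_{F_j}$ containing $n_{j-1}$ gives a connected set that avoids $F_j$ and contains $F_{j-1}\cup X_{n_{j-1}}$. The same holds for $j+1$. Therefore $X_{n_{j-1}}\cap X_{n_{j+1}}=\emptyset$, and each vertex lies in at most two of the bags $X_{n_j}$.

For each $n$, fix a node $x(n)$ of $T$ at which $X_n$ is narrow. If $x(n_j)\ne x(n_{j+1})$, choose $n$ with $n_j\le n<n_{j+1}$ and $x(n)\ne x(n+1)$, and insert $X_n\cap X_{n+1}$ between $X_{n_j}$ and $X_{n_{j+1}}$. Each inserted set has size at most $c$. The resulting sequence consists of bags and adhesion sets along a path of $S$. Any connected subset of $C$ that meets $B$ does so in a connected set, so this sequence is a chain in $C$. Each vertex lies in at most five of its sets.

Delete the inserted sets from $L$ using Lemma~\ref{small_chain}. The bags $X_{n_j}$ met by any one remaining component all have the same value of $x(n_j)$. Delete them from that component using Lemma~\ref{narrow_chain}. Now every trace has been met, and the total cost is $O(p\log p)$.

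Let $L'$ be a component that remains inside $L$. By Observation~\ref{adjacent}, all but at most $c+3$ of its neighbours in $C$ lie in at most ten sets of the chain. This gives (C2). Each of these sets either has size at most $c$ or is a bag $X_{n_j}$. Such a bag lies in a connected subset of $B$ that avoids $L'$, by Observation~\ref{side} applied to $L'\cap V(B)$, or trivially if that intersection is empty. This gives (C1).
\end{proof}

\subsection{Excluding a Rich Clique}\label{clique_sec}

\begin{lem}\label{clique}
Let $3\le s\le t$, let $C$ be a connected set, and let $\F$ be a family of connected subsets of $C$ such that $C$ contains no $\F$-rich $K_s$-model. Then some set $Z$ that meets every member of $\F$ can be deleted from $C$ at cost $O(p^{s-2}\log p)$, so that each component of $C\setminus Z$ has complexity $O(1)$ in $C$.
\end{lem}

\begin{proof}
The proof is by induction on $s$, starting with Lemma~\ref{triangle}. Let $s\ge 4$. We build a tree of regions with root $C$, in which $C\setminus D$ has at most $2c+3$ components for each region $D$. We obtain $Z_D$ in three stages.

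First, delete any one vertex of $D$. This ensures that the construction terminates.

Second, consider each component $Y$ of $C\setminus D$ in turn, and do the following in each current component $L$. Let $\F_Y$ consist of the connected subsets of $L$ that contain a member of $\F$ and have a neighbour in $Y$. There are no two disjoint $\F_Y$-rich $K_{s-1}$-models in $L$. Otherwise, merging one of them with $Y$ would extend the other to an $\F$-rich $K_s$-model. By the Helly property, some bag of a good decomposition of $L$ meets all such models. Delete this bag. By Observation~\ref{side}, each resulting component has complexity at most $c+1$ in $L$. Apply the inductive hypothesis in each of these components, to the members of $\F_Y$ that it contains.

At this point each remaining component has complexity $O(1)$ in $D$. A remaining component that contains a member of $\F$ has no neighbour in $C\setminus D$, since otherwise it would belong to some $\F_Y$.

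Third, we reduce the number of complementary components. Let $L$ be a remaining component, and suppose that $C\setminus L$ has $m$ components. In a good decomposition $(X_n:n\in V(S))$ of $C$, mark, for each of these components, a node whose bag meets it. Choose a node $n$ such that each component of $S-n$ carries at most $m/2$ marks, and delete the bag $X_n$ from $L$.

Let $L'$ be a resulting component. Observation~\ref{side} gives a connected set that avoids $L'$, contains $X_n$, and meets all but at most $m/2$ components of $C\setminus L$. Hence $C\setminus L'$ has at most $m/2+c+1$ components. Initially $m\in O(1)$, so $O(1)$ rounds bring this number down to at most $2c+3$ for every remaining component.

This defines $Z_D$, at cost $O(p^{s-3}\log p)$. The children of $D$ are the components of $D\setminus Z_D$ that contain a member of $\F$. Their neighbours in $C$ lie in $Z_D$, so Lemma~\ref{nesting} applies. It deletes a set $Z$ that meets every member of $\F$, at cost $O(p^{s-2}\log p)$.

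For each region $D$ and each component $L$ of $D\setminus Z_D$, the set $C\setminus L$ has $O(1)$ components and $N(L)\cap D$ is covered by $O(1)$ narrow sets. If $L$ is a child of $D$, then $N(L)\cap C\subseteq D$. So every region has complexity $O(1)$ in $C$, regardless of its depth. For any other $L$, we have $N(L)\cap C\subseteq (N(L)\cap D)\cup(N(D)\cap C)$, which gives the required bound.
\end{proof}

\subsection{Wrapping Up}\label{wrap_sec}

For weak colouring numbers, a shortest path can replace the chain in Lemma~\ref{triangle}. Shortest paths play a similar role in \cite{vdh}.

\begin{proof}[Proof of Theorem~\ref{wcol}]
Forests have $\wcol_r\le r+1$, so let $t\ge 4$. Let $p:=r+1$ and let $\Phi$ consist of one injective colouring of $G$. This colouring is layered and respects every $R$, and a set receives at most $p$ colours exactly when it has at most $p$ vertices.

We claim that Lemma~\ref{triangle} now holds with cost $O(p)$, provided that (C2) is dropped. Follow its proof until $n_1,\ldots,n_q$ and $F_1,\ldots,F_q$ have been chosen. If $q\le 3$, delete the bags $X_{n_j}$ from $L$ one at a time. Otherwise, let $P$ be a shortest path in $B$ from $F_1$ to $F_q$. It is also a shortest path in $C$, so fewer than $2p$ of its vertices are at distance less than $p$ in $C$ from any given vertex. Hence $V(P)\cap L$ can be deleted from $L$ at cost $2p$. Do this, and then delete the bags $X_{n_1}$, $X_{n_{q-1}}$ and $X_{n_q}$.

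A trace that avoids these three bags has its interval strictly between $n_1$ and $n_{q-1}$. By $(*)$ it separates $F_1$ from $F_q$, so it meets $P$. Since $P$ is connected, (C1) follows as before. This proves the claim.

The proof of Lemma~\ref{clique} uses (C2) only to establish (C2). So that lemma, without (C2), now holds with cost $O(p^{s-2})$. Apply it with $s=t$ to each component of $G$ and the family of its singletons. We obtain a guard for $V(G)$ with $|R(v)|\in O(p^{t-2})$. In the order of this guard, every vertex that is weakly $r$-reachable from $v$ belongs to $R(v)$.
\end{proof}

We return to the case where $\Phi$ contains all layered colourings. For a node $y$ of $T$, let $G_y$ be the set of vertices that appear only in the bags of $y$ and its descendants. A \defin{branch} is a component of some $G_y$. Its neighbourhood lies in $A_y$, and so has size at most $c$.

\begin{lem}\label{branch}
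Let $t\ge 4$. Each branch $C$ has disjoint subsets $Z\ne\emptyset$ and $U$ such that
\begin{compactenum}[(i)]
\item $Z$ can be deleted from $C$ at cost $O(p^{t-3}\log p)$;
\item $Z$ contains every vertex of $C$ that has a neighbour outside $C$;
\item for each component $L$ of $C\setminus Z$ that meets $U$, there is a node $x$ with $L\cap U=L\cap W_x$ and $L\cap A_x=\emptyset$; and
\item each component of $C\setminus(Z\cup U)$ is a branch.
\end{compactenum}
\end{lem}

\begin{proof}
Delete any one vertex of $C$. Then, for each $b\in N(C)$ in turn, apply Lemma~\ref{clique} with $s=t-1$ in each current component, to the family of singletons adjacent to $b$. This is allowed, since a rich $K_{t-1}$-model together with $b$ would be a $K_t$-model. This secures (ii).

Let $L_0$ be a remaining component. By (C2), $N(L_0)$ is covered by $O(1)$ bags $W_x$. Let $T'$ be the union of the paths in $T$ from the root to these nodes, and let $W':=\bigcup_{x\in V(T')}W_x$. By Lemma~\ref{structure}(i), the sets $A_x$ along any one of these paths form a chain. Delete all these sets from $L_0$, using Lemma~\ref{small_chain} once for each path. Doing this for each $L_0$ completes the definition of $Z$, and (i) holds.

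A resulting component $L\subseteq L_0$ avoids the adhesion sets of all edges of $T'$. So it meets $W_x$ for at most one $x\in V(T')$. Put $L\cap W'$ into $U$; this gives (iii). A component of $L\setminus U$ avoids $W'$ and has all its neighbours in $W'$, so it is a component of $G-W'$. Since $T'$ is a subtree containing the root, it is a branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The components of $G$ are branches. Apply Lemma~\ref{branch} to them and then, recursively, to the branches in (iv). This gives a rooted forest of branches $C$, with sets $Z_C$ and $U_C$ and guards $R_C$. The \defin{parts} $P_C:=Z_C\cup U_C$ partition $V(G)$. By (ii), $N(D)\subseteq P_C$ for each child $D$ of $C$. Since $t\ge 7$, there is an integer $w\in O(p^{t-3}\log p)$ that is at least $cp^4$ and at least every $|R_C(v)|$.

We first give each vertex of $P_C$ a \defin{type}. The graph that joins each $v\in Z_C$ to $R_C(v)\setminus\{v\}$ has an orientation with out-degree at most $w$, so it has a proper colouring $\alpha$ with $2w+1$ colours. Each vertex $v$ belongs to $W_x\setminus A_x$ for at most one $x$. Let $\lambda(v):=\lambda_x(v)$ if this $x$ exists, and $\lambda(v):=0$ otherwise. The type of $v\in Z_C$ is the pair $(\alpha(v),\lambda(v)\bmod(p+1))$. For $v\in U_C$ the node $x$ exists by (iii), and the type of $v$ is the integer $\gamma_x(v)$. There are at most $(2w+1)(p+1)+w$ types.

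We now define a colouring $\varphi$, working down the forest. Once $P_C$ is coloured, define for each child $D$ of $C$
\[
\Lambda(D):=\varphi(U_C)\cup\bigcup_{b\in N(D)}\varphi(R_C(b)),
\]
so $|\Lambda(D)|\le(c+1)w$. To colour a part $P_C$, assign distinct colours to its types, avoiding $\Lambda(D)$ for the (at most) $p$ deepest non-root branches $D$ of the forest that contain $C$, including $C$ itself. This is possible with
\[
(2w+1)(p+1)+w+p(c+1)w\in O(p^{t-2}\log p)
\]
colours. By construction $\varphi$ respects every $R_C$.

Next we check that $\varphi$ is layered. Let $u,v\in W_x\setminus A_x$ lie in one component $H$ of $G-A_x$. Then $H\subseteq G_x$. If a component of some $G_y$ contains $u$ or $v$, then $G_x\subseteq G_y$, so that component contains all of $H$. Thus $u$ and $v$ lie in the same branches, and hence in the same part. If they have the same colour, then they have the same type, so $\lambda_x(u)\equiv\lambda_x(v)\pmod{p+1}$.

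We claim the following for each branch $C$ of the forest:
\begin{quote}
$(\dagger)$ If a connected set $Q\subseteq C$ meets $P_C$ and receives at most $p$ colours, then some colour occurs exactly once on $Q\cap P_C$ and belongs to $\Lambda(D)$ for every child $D$ of $C$ that meets $Q$.
\end{quote}
Suppose first that $Q$ meets $Z_C$, and let $u$ be the first vertex of $Q\cap Z_C$. Then $u\in R_C(v)$ for all $v\in Q$, so no other vertex of $Q\cap P_C$ has the type of $u$. If $Q$ meets a child $D$, then it contains some $b\in N(D)$, so $\varphi(u)\in\Lambda(D)$.

Suppose instead that $Q$ avoids $Z_C$. By (iii), there is a node $x$ such that $Q$ avoids $A_x$ and $Q\cap P_C=Q\cap W_x$. This set is connected in $\Gamma_x$ and receives at most $p$ colours under $\gamma_x$, so it has a centre. The colour of that centre under $\varphi$ lies in $\varphi(U_C)$. This proves $(\dagger)$.

Finally, let $Q$ be any connected set that receives at most $p$ colours, and let $C_0$ be the deepest branch of the forest containing it. Then $Q$ meets $P_{C_0}$. Suppose that some $v\in Q$ lies in a branch $p$ levels below $C_0$, say $v\in C_p\subseteq\cdots\subseteq C_0$. Let $Q_i$ be the component of $Q\cap C_i$ containing $v$. For $i\ge 1$, the set $Q_i$ has a neighbour outside $C_i$, so it meets $P_{C_i}$ by (ii). Apply $(\dagger)$ to each $Q_i$. For $i<p$, the resulting colour lies in $\Lambda(C_{i+1})$, so it is not used on $P_{C_j}$ for $i<j\le p$. This gives $p+1$ distinct colours on $Q$, a contradiction.

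Therefore each vertex of $Q\setminus P_{C_0}$ lies in a part fewer than $p$ levels below $C_0$. These parts avoid the colour given by $(\dagger)$ for $Q$ and $C_0$. That colour occurs exactly once on $Q$, so $\varphi$ is $p$-centred.
\end{proof}

\section{An Exponential Separation}

The construction writes codewords on subdivided edges. Hodor and Micek \cite{hm} use colour sets on paths for a similar purpose when $p=\infty$.

\begin{proof}[Proof of Theorem~\ref{separation}]
For $\ell\ge 1$, let $n:=2^\ell$. Obtain $H_\ell$ from $K_{n,n}$ by replacing each edge with $n^\ell$ internally disjoint paths, called \defin{strands}, each with $\ell$ internal vertices. Number the internal vertices of each strand from the left side to the right. Our class is $\{H_\ell:\ell\ge 1\}$.

Consider a colouring of $H_\ell$ with fewer than $n$ colours. Two left vertices $u,u'$ have the same colour, as do two right vertices $v,v'$. Each of $uv$, $vu'$ and $u'v'$ has two identically coloured strands. These six strands form a connected subgraph with at most $3\ell+2$ colours and no centre. Thus $\cen_{3\ell+2}(H_\ell)\ge 2^\ell$.

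To construct a $p$-linear colouring, reserve one colour for each side of $K_{n,n}$. Any path that contains one, two or three vertices of $K_{n,n}$ then has a centre. If $p<\ell$, give the $i$th internal vertex of each strand the colour $i\bmod(p+1)$. A path with at most $p$ colours either contains exactly one vertex of $K_{n,n}$ or has all its colours distinct, so this colouring is $p$-linear.

Now let $p\ge\ell$, let $J:=\lceil 2p/\ell\rceil+2$, and let $q:=24^{10}J$. For each edge $e$ of $K_{n,n}$, independently choose a uniformly random word $\sigma(e)\in\{1,\ldots,q\}^\ell$. Give the $i$th internal vertex of every strand of $e$ the colour $(i,\sigma(e)_i)$. This uses $O(p)$ colours.

Fix $j\le J$ edges and reveal their $j\ell$ letters one at a time. Each repeats an earlier colour with conditional probability at most $J/q$. So the probability of at least $j\ell/10$ repetitions is at most $2^{j\ell}(J/q)^{j\ell/10}=12^{-j\ell}$. There are at most $4^{j\ell}$ sets of $j$ edges, and $\sum_{j\ge 1}3^{-j\ell}<1$. We can therefore choose the words so that, for $1\le j\le J$, any $j$ of them give more than $0.9j\ell$ colours.

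Let $P$ be a path with at most $p$ colours. If $P$ contains no vertex of $K_{n,n}$, then its colours are distinct. So we may assume that $P$ contains $h+1\ge 4$ such vertices, joined by whole strands of edges $e_1,\ldots,e_h$. The choice of words gives $h<\lceil 2p/\ell\rceil$. Including the partial strands at its ends, $P$ uses strands of $j\le h+2\le J$ edges.

The partial strands do not belong to $e_2,\ldots,e_{h-1}$, so $P$ uses just one strand of each of these edges. If $P$ has no centre, then every colour on these strands also occurs in the word of another of the $j$ edges. These $j$ words then give at most $j\ell-(h-2)\ell/2\le 0.9j\ell$ colours, a contradiction.

For the second statement, take a $p$-linear colouring with a palette of $M\ge p$ colours. By \cite{kun,bose}, any $p$ colours induce a subgraph of treedepth at most $d\in p^{O(1)}$. Fix an elimination forest of height at most $d$ for each such subgraph, and join each vertex to all its proper ancestors in these forests. The resulting graph has a proper colouring with $2d\binom{M}{p}+1$ colours. The product of the two colourings is $p$-centred, because a connected subgraph with at most $p$ colours contains a common ancestor of all its vertices in one of the forests. If $M\in O(p)$, then this uses $2^{O(p)}$ colours.
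\end{proof}

\appendix
\section{Proof of Lemma~\ref{structure}}\label{app}

We use three published results.
\begin{enumerate}
\item \cite{rs} For every $t$ there is a $k$ such that every $K_t$-minor-free graph has a tree decomposition in which each torso, after removing at most $k$ \defin{apex} vertices, is the union of a graph $\Gamma^0$ and at most $k$ disjoint \defin{vortices}. The graph $\Gamma^0$ is embedded in a surface of Euler genus at most $k$. Each vortex meets $\Gamma^0$ in vertices $b_1,\ldots,b_n$ that lie in this order on the boundary of a disc otherwise disjoint from $\Gamma^0$, and these discs are disjoint. The vortex has a path decomposition $B_1,\ldots,B_n$ with $b_j\in B_j$ and $|B_j|\le k$.
\item \cite{distel} A graph of Euler genus at most $k$ has a layering and a vertex partition such that the quotient graph has treewidth at most $3$ and each part has at most $\max\{2k,3\}$ vertices in each layer.
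\item \cite{grohe,ps} Suppose that a graph is ordered so that the earlier neighbours of each vertex form a clique of size at most $3$. Then at most $\binom{i+3}{3}$ vertices can be reached from any vertex by decreasing paths of length at most $i$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{structure}]
Take the decomposition in the first result, and let $\Gamma$ be a torso with its apex vertices removed. It suffices to prove (ii) and (iii) for $\Gamma$. Indeed, (ii) bounds the size of cliques in $\Gamma$, and hence the size of adhesion sets. We can then let $A_x$ consist of the apex vertices and the adhesion set shared with the parent of $x$. Both (ii) and (iii) pass to subgraphs.

We represent the vertices of $\Gamma$ by sets of bounded diameter in an embedded graph $\Gamma'$, in the spirit of the shallow minors of \cite{hw}. Start with $\Gamma^0$. For each vortex, add the edges $b_jb_{j+1}$ along its disc, and write $I(v):=\{j:v\in B_j\}$ for each vertex $v$ of the vortex.

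Process the interval $J=\{1,\ldots,n\}$ as follows. Choose a maximal set of points of $J$ such that no interval $I(v)\subseteq J$ contains two of them. The \defin{gaps} of $J$ are its maximal subintervals without chosen points. Process each gap recursively. By maximality, each point of a gap lies in some $I(v)\subseteq J$ that is not contained in that gap. So gaps are nested at most $k$ deep.

For each gap $J$, add a vertex $g_J$ adjacent to $b_j$ for each point $j$ chosen in $J$, and to $g_{J'}$ for each gap $J'$ of $J$. Then $g_J$ is the root of a tree $T_J$ of height at most $k$ with leaves $\{b_j:j\in J\}$. The gaps form a laminar family of intervals, so these trees can be drawn in the disc without crossings. This defines $\Gamma'$, which has Euler genus at most $k$.

For a vortex vertex $v$, let $J$ be the smallest processed interval containing $I(v)$. Then $I(v)$ contains exactly one point $j$ chosen in $J$. Let $\beta(v)$ consist of $b_j$ and the trees $T_{J'}$ of the (at most two) gaps $J'$ of $J$ next to $j$. This set contains $b_i$ for every $i\in I(v)$. For any other vertex $v$ of $\Gamma$, let $\beta(v):=\{v\}$. Each $\beta(v)$ is connected, with diameter at most $d:=4k+2$. Each vertex of $\Gamma'$ lies in at most $2k^2+k$ of these sets. If $uv\in E(\Gamma)$, then $\beta(u)$ and $\beta(v)$ intersect or are adjacent.

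Apply the second result to $\Gamma'$ to obtain a layering $\lambda'$ and a partition. Extend the quotient to a graph $H$ that is ordered as in the third result. Write $a\to_i b$ if $H$ has a decreasing path of length at most $i$ from $a$ to $b$. An internal vertex of a walk that is later than both its neighbours can be bypassed. Hence a walk that ends at its earliest vertex can be shortened to a decreasing path on a subset of its vertices.

Let $D:=2d+1$, and let $H^*$ be the graph on $V(H)$ that joins distinct $a,b$ whenever $a\to_D b$. Suppose that $a\to_D b$ and $a\to_D b'$, with $b'$ earlier than $b$. Shortening the walk from $b$ through $a$ to $b'$ gives a decreasing path. Apart from $b$, it uses only vertices of the path from $a$ to $b'$, and it does not use $a$. So $b\to_D b'$. Thus the earlier neighbours of each vertex of $H^*$ form a clique. This clique has bounded size by the third result, so $H^*$ has bounded treewidth.

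For $v\in V(\Gamma)$, let $\mu(v)$ be the earliest part that meets $\beta(v)$, and let $\lambda(v):=\lfloor\lambda'(v')/D\rfloor$ for some fixed $v'\in\beta(v)$. Then $\lambda$ is a layering of $\Gamma$, and only $O(1)$ vertices share any one value of $(\mu,\lambda)$. If $uv\in E(\Gamma)$, then $H$ has a walk of length at most $D$ between $\mu(u)$ and $\mu(v)$ whose earliest vertex is an end. So $\mu(u)$ and $\mu(v)$ are equal or adjacent in $H^*$. Pulling back a tree decomposition of $H^*$ along $\mu$ proves (ii).

For (iii) we follow \cite{ps,debski}. Colour $H$ greedily with $\binom{pD+3}{3}$ colours so that distinct $a,b$ with $a\to_{pD}b$ have different colours. In a connected subgraph of $H^*$, each vertex has a decreasing path to the earliest vertex. Any $p+1$ consecutive vertices of such a path have distinct colours. So if the subgraph receives at most $p$ colours, then these paths have length less than $p$ and the earliest vertex is a centre.

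Colour $v\in V(\Gamma)$ with three coordinates: the colour of $\mu(v)$, the residue $\lambda(v)\bmod(p+1)$, and an index that distinguishes $v$ among the vertices with the same value of $(\mu,\lambda)$. This uses $O(p^4)$ colours. Let $Q$ be a connected set of $\Gamma$ with at most $p$ colours. It occupies at most $p$ consecutive layers, and $\mu(Q)$ has a centre $a$ in $H^*$. Any $v\in Q$ with $\mu(v)=a$ is a centre of $Q$.
\end{proof}

\end{document}
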